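\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\title{On the asymptotic number of non-isomorphic resonant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic number of resonant algebras with $k$ Lorentz-like and translation-like generators. These algebras were previously counted by computer for $k\le 6$, and only as labelled commutation tables. We give an explicit double sum that counts the tables with relative error $O(k^{-ck})$. We then count the Lie algebras themselves, up to arbitrary changes of basis, to within a factor $1+o(1)$ in every spacetime dimension from three on. Both numbers grow as $\big((1+o(1))k/(4e\ln k)\big)^{k^2/2}$. We also obtain asymptotic formulas for the Poincar\'e-like, Maxwell-like and zero-free classes.
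\end{abstract}

\section{Introduction}

The semigroup expansion \cite{IRS} builds enlargements of the Poincar\'e and AdS algebras from commutative semigroups. The Maxwell algebra and the Soroka--Soroka algebra are the best known examples, and both belong to the class of \emph{resonant algebras} \cite{D}. Since the gauge algebra governs the field content and the action, one would like to know how many choices there are.

Durka and Grela \cite{DG} ran an exhaustive search and reported $2,6,30,347,3786$ tables for $k=2,\dots,6$ generators. They found no general law behind these numbers. Faster algorithms later extended the search to superalgebras with few generators \cite{DGr1,DGr2}, and resonant decompositions of small semigroups were catalogued in \cite{IKMN}. These works count tables, although different semigroups can produce isomorphic Lie algebras \cite{Art}. For instance, the tables $\mathcal C_5$ and $\mathcal D_5$ of \cite{DG} both describe $AdS\oplus AdS$.

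On the combinatorial side, Kleitman, Rothschild and Spencer \cite{KRS} argued that all triple products vanish in almost every finite semigroup. The shape of our typical table is adapted from theirs. Their argument is regarded as incomplete (see \cite{DFM}), and we do not use it. Semigroups with vanishing triple products, including the commutative ones, are enumerated in \cite{DM,DFM}. Grillet showed that almost all semigroups with vanishing triple products have no nontrivial automorphism (see \cite{DFM}).

We establish the corresponding picture for commutative monoids with the resonance condition. Our main further step is a rigidity theorem: a typical table can be recovered from its Lie algebra, among typical tables, even after an arbitrary linear mixing of the generators. This turns the count of tables into a count of Lie algebras.

\section{Semigroup expansion and two-step tables}

Let $\nu\ge3$ be the spacetime dimension. Write the AdS algebra as $\h\oplus\p$, with $\h$ spanned by the Lorentz generators and $\p$ by the translations.

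A \emph{table} with $k$ generators is a commutative, associative product on $\{s_0,\dots,s_{k-1},0_S\}$ with identity $s_0=1$ and absorbing element $0_S$. The element $s_i$ has parity $|s_i|=i \bmod 2$, and we require $|xy|=|x|+|y|$ whenever $xy\neq0_S$. The associated resonant algebra is
\begin{equation}
\bigoplus_{s\ \rm even}s\otimes\h\ \oplus\bigoplus_{s\ \rm odd}s\otimes\p,\qquad
[s\otimes u,s'\otimes u']=ss'\otimes[u,u'],\qquad 0_S\otimes u=0 .
\end{equation}
The elements $s_0,s_1,s_2$ give the generators $J_{ab},P_a,Z_{ab}$. Besides the identity there are
\[
k_0=\lceil k/2\rceil-1\ \text{ even elements and }\ k_1=\lfloor k/2\rfloor\ \text{ odd elements.}
\]
Isomorphisms of tables preserve parity, so there are $k_0!\,k_1!$ relabellings. For any set $X$ of elements, $X_0$ and $X_1$ denote its even and odd parts.

Split the elements $s_1,\dots,s_{k-1}$ into two sets $X$ and $D$. Fill $X\times X$ symmetrically, taking $xy$ from $D_{|x|+|y|}\cup\{0_S\}$, and put $ds=0_S$ for $d\in D$ and $s\ne1$. Every product of three non-identity elements vanishes, so the result is associative. We call it a \emph{two-step table}. The number of pairs (splitting, filling) is
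\begin{equation}\label{Phi}
\Phi(k)=\sum_{\substack{a+p=k_0\\ b+q=k_1}}\binom{k_0}{p}\binom{k_1}{q}\,(p+1)^{\frac{a(a+1)+b(b+1)}2}\,(q+1)^{ab},
\end{equation}
where $a,b,p,q$ are nonnegative integers.

Besides Chernoff's bound, Schur's lemma and the conjugacy of Levi subalgebras, we need two tools.
\begin{itemize}
\item \emph{Three-colouring.} For a partial map $f$, the graph with edges $\{x,f(x)\}$, $f(x)\ne x$, is 3-colourable. Indeed, none of its subgraphs has more edges than vertices, so each has a vertex of degree at most two.
\item \emph{Zero patterns} \cite{RBG}. Take $N$ polynomials of degree at most $\delta$ in $v$ variables over a field. As the point varies, the subset of them that vanish takes at most $\binom{N\delta+v}{v}\le(N\delta+1)^v$ values.
\end{itemize}

\section{How many algebras are there for large $k$}

Let $\mathcal N(k)$ be the number of tables, which is the quantity computed in \cite{DG}. Let $\mathcal L_\nu(k)$ be the number of isomorphism classes of the resulting Lie algebras. We write $f\sim g$ for $f/g\to1$.

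\begin{theorem}\label{main}
Let $k\to\infty$ and $c=10^{-4}$.
\begin{enumerate}
\item[(i)] $\mathcal N(k)=\big(1+O(k^{-ck})\big)\Phi(k)$, and all but a fraction $O(k^{-ck})$ of the tables are two-step.
\item[(ii)] For every $\nu\ge4$,
\[
\mathcal L_\nu(k)\sim\frac{\Phi(k)}{k_0!\,k_1!}\,.
\]
For $\nu=3$ the same holds once the terms with $a=b$ in \eqref{Phi} are halved. Both formulas also hold for the complexified algebras.
\item[(iii)] Each of $\mathcal N(k)$ and $\mathcal L_\nu(k)$ equals $\displaystyle\Big((1+o(1))\frac{k}{4e\ln k}\Big)^{k^2/2}$.
\item[(iv)] The classes considered in \cite{DG} contain the following numbers of tables:
\[
\begin{tabular}{|l|c|}\hline
Without zeros & $\big(1+O(k^{-ck})\big)\,k_0k_1\,\Phi(k-2)$\\ \hline
Poincar\'e-like, $[P_a,P_b]=0$ & $(1+o(1))\,\Phi(k)/(2\ln k)$\\ \hline
Maxwell-like, $[P_a,P_b]=Z_{ab}$ & $(2+o(1))\,\Phi(k)/k$\\ \hline
AdS-like, $[P_a,P_b]=J_{ab}$ & $O(k^{-ck})\,\Phi(k)$\\ \hline
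\end{tabular}
\]
\end{enumerate}
\end{theorem}

Section 4 proves the statements about tables and Section 5 those about Lie algebras. Throughout, the number of elements is sufficiently large, and error terms are uniform in the objects being counted.

\section{Counting the tables}

It is convenient to remove the zero first. Replace $0_S$ by an even element $z_0$ and an odd element $z_1$, and send each vanishing product to the $z_p$ of the correct parity, with $z_ps=z_{p+|s|}$. This \emph{lift} is a submonoid of the product of the original monoid with $\mathbb Z_2$. It is therefore a zero-free table with $k+2$ elements.

So let $S=\{s_0,\dots,s_{n-1}\}$, and consider all zero-free tables on $S$. The \emph{row} of $x$ is the map $s\mapsto xs$. Put
\[
m=\frac n{4\ln n},\qquad \eps=\frac1{100},\qquad\theta=\lceil n^{0.95}\rceil .
\]

\subsection{The optimal splitting}

For integers $d_0,d_1\ge0$ with $a_p=|S_p\setminus\{1\}|-d_p\geq 0$, define
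\[
N_0=\binom{a_0+1}2+\binom{a_1+1}2,\quad N_1=a_0a_1,\quad
w_\lambda(d_0,d_1)=(d_0+\lambda)^{N_0}(d_1+\lambda)^{N_1}.
\]
Let $L$ be the maximum of $w_0$ over $d_0,d_1\ge1$. For $n=k+2$, the terms of \eqref{Phi} are binomial coefficients times $w_0(p+1,q+1)$. Hence
\begin{equation}\label{LPhi}
L\le\Phi(n-2)\le2^nL .
\end{equation}

\begin{lemma}\label{opt}
We have $\ln L=\frac{n^2}2(\ln m-1+o(1))$. Suppose that $0\le\lambda\le3n^{0.85}$, $d_p+\lambda\ge1$ and $w_\lambda(d_0,d_1)\ge Le^{-n^{1.9}}$. Then $d_0\sim d_1\sim m$.
\end{lemma}

\begin{proof}
Let $d=d_0+d_1$. If $d\ge n/\sqrt{\ln n}$, then $\ln w_\lambda\le\frac{n^2}2(\ln n-\sqrt{\ln n}+O(1))$, which is far below the claimed maximum. Otherwise $N_p=n^2/4-(1+o(1))nd/2+O(n)$. With $\eta_p=(d_p+\lambda)/m$ this gives
\[
\ln w_\lambda=\frac{n^2}2\ln m+\frac{n^2}4\sum_{p=0,1}\big[(1+o(1))\ln\eta_p-(1+o(1))\eta_p+o(1)\big].
\]
The function $\ln\eta-\eta$ has its unique maximum $-1$ at $\eta=1$, and tends to $-\infty$ at both ends of $(0,\infty)$.
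\end{proof}

\subsection{Approximate structure}

Call a map $S\to S$ \emph{poor} if it has at least $\eps n$ fixed points, or if it sends at least $\eps n$ points into a set of size at most $n^{0.96}$. Choosing these points and this set first shows that the number of poor maps is at most
\begin{equation}\label{poor}
n^{(1-4\eps^2+o(1))n}.
\end{equation}
An element is poor if its row is poor, and \emph{rich} otherwise. The identity is poor.

\begin{lemma}\label{rough}
All but at most $L\exp(-n^{1.9}/2)$ zero-free tables have the following properties, where $X$ is the set of rich elements and $D=XX$.
\begin{enumerate}
\item[(1)] $S$ is the disjoint union of $\{1\}$, $X$, $D$ and a set $E$, with $|D_0|\sim|D_1|\sim m$ and $|E|\le3\theta$.
\item[(2)] There are $z_0\in S_0$ and $z_1\in S_1$ such that each $x\in X$ satisfies $xd=z_{|x|+|d|}$ for all but at most $4\theta$ elements $d\in D$.
\end{enumerate}
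\end{lemma}

\begin{proof}
In the spirit of the container method \cite{BMS,ST}, we cover the tables by a small number of product sets and discard the unlikely members of each.

\emph{Containers.} Let $H$ consist of those $v\ne1$ for which there are at least $n^{0.7}$ disjoint sets $\{x,y\}$ with $xy=v$, where $x=y$ is allowed. Form $Y$ by keeping each element with probability $n^{-0.3}$. A given $v\in H$ lies outside $YY$ with probability at most $e^{-n^{0.1}}$. Thus some $Y$ has $|Y|\le2n^{0.7}$ and $H\subseteq YY$. By associativity, the rows of $Y$ determine the rows of $H$.

For $v\notin H\cup\{1\}$, let $K_v$ be the union of a maximal disjoint family of sets $\{x,y\}$ with $xy=v$. Then $|K_v|\le2n^{0.7}$, and every factorization of $v$ meets $K_v$. Put $\Lambda(x)=\{v:x\in K_v\}$, and call $x$ heavy if $|\Lambda(x)|>n^{0.85}$. There are at most $2n^{0.85}$ heavy elements.

Record $H$, $Y$, the sets $K_v$, and the rows of $Y$ and of the heavy elements. There are $\exp O(n^{1.85}\ln n)$ records. Let $A$ be the set of non-heavy elements outside $H\cup\{1\}$. The record fixes all entries outside $A\times A$. For $x,y\in A$, it confines $xy$ to the elements of the correct parity in
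\[
H\cup\{1\}\cup\Lambda(x)\cup\Lambda(y).
\]
The \emph{container} of the record is the set of all symmetric fillings from these lists. Its size is at most $w_\lambda(|H_0|,|H_1|)$ with $\lambda=3n^{0.85}$.

Discard the containers of size below $Le^{-n^{1.9}}$. By Lemma \ref{opt}, the others have $|H_p|\sim m$. They therefore have $|A_p|\sim n/2$ and size at most $L\exp O(n^{1.85}\ln n)$. In a uniformly random member of a container, the entries indexed by unordered pairs are independent. We may discard any event whose probability in each remaining container is at most $e^{-n^{1.9}}$.

\emph{Four unlikely events.}

(a) \emph{$A$ contains $\theta$ poor elements.} Choose these elements and their rows. Each prescribed entry in $A\times A$ has probability at most $n^{-1+o(1)}$. By \eqref{poor}, the event has probability at most $2^nn^{-(4\eps^2-o(1))n\theta}$.

(b) \emph{There are $\theta$ elements $x\in A$, each with $xy\notin H$ for more than $n/10$ elements $y\in A$.} An entry lies outside $H$ with probability at most $n^{-0.1}$. Each chosen row has at least $n/11$ such entries in columns other than the chosen elements. The probability is at most $2^n(2^nn^{-n/110})^\theta$.

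(c) \emph{After deleting some $\theta$ elements of $A$, the products of the remaining ones miss $\theta$ elements of $H$.} Half of the missed elements share a parity. The probability is at most $4^n(1-\theta/(2n))^{n^2/5}$.

(d) \emph{The filling is associative, and some row $f$ with fewer than $\eps n$ fixed points differs from every constant at more than $\theta$ points of some $H_p$.} Fix $f$ and $p$. Three-colouring gives $A'\subset A$ of size $\lfloor n/10\rfloor$ with $f(A')\cap A'=\emptyset$. Associativity requires $f(xy)=f(x)y$. Expose all entries with neither index in $A'$. For $x\in A'$ and $y\in A\setminus A'$, the right side is then known. If $|x|+|y|=p$, the equation holds with probability at most $1-\theta/n$, independently for different pairs. The event has probability at most $2n^n(1-\theta/n)^{n^2/31}$.

All four bounds are below $e^{-n^{1.9}}$. Consider a table that has not been discarded.

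\emph{Property (1).} Let $Q=S\setminus(A\cap X)$. It contains $H$ and all poor elements, and $|Q\setminus H|\le2\theta$ by (a). By (d), each rich $w$ has values $z_0(w),z_1(w)$ such that
\begin{equation}\label{flat}
wh=z_{|w|+|h|}(w)\quad\text{for all }h\in Q\setminus Q_w,\qquad\text{where } |Q_w|\le4\theta .
\end{equation}
In particular $|wQ|\le n^{0.96}$, and $w$ is not invertible. Since $(wx)y=w(xy)$, we obtain:
\[
\text{if $w$ is rich and the row of $x$ has at least $\eps n$ entries in $Q$, then $wx$ is poor.}
\]
By (b), this applies to all but $\theta$ elements $x\in A$. Hence the row of every rich element has at least $\eps n$ entries in $Q$. Applying the statement again, with $x$ rich, shows that $D$ consists of poor elements. So $D\subseteq Q$, $D\cap X=\emptyset$ and $1\notin D$. By (a) and (c), $|H\setminus D|<\theta$. This proves (1).

\emph{Property (2).} Let $w,w'$ be rich and let $p$ be a parity. Fewer than $2\eps n$ elements $y$ have $w'y\in Q_w$ or $wy\in Q_{w'}$. Choose any other $y\in X$ of parity $p+|w|+|w'|$. Then
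\[
z_p(w)=w(w'y)=w'(wy)=z_p(w'),
\]
and (2) follows from \eqref{flat}.
\end{proof}

\subsection{Exact structure}

\begin{proposition}\label{exact}
All but at most $Ln^{-\eps^2n}$ zero-free tables on $S$ are lifts of two-step tables, for some choice of $z_0,z_1\in S$. The number of pairs consisting of a zero-free table and a nontrivial automorphism is also at most $Ln^{-\eps^2n}$.
\end{proposition}

\begin{proof}
The exceptions to Lemma \ref{rough} are negligible even after multiplication by $n!$. For the other tables, put
\[
\Omega=\{(d,x)\in D\times X: dx\ne z_{|d|+|x|}\},
\]
and let $\Delta$ be the projection of $\Omega$ to $D$.

Suppose that $\Delta=E=\emptyset$. Write $z_p=dx$ with $d\in D$ and $x\in X$. For $y\in X$, the product $z_py=x(dy)$ takes at most two values. So $z_p$ is poor and different from $1$, which means $z_p\in D$. For $d'=xy\in D$ we then get $dd'=(dx)y=z_{|d|+|d'|}$ for every $d\in D$. The table is thus the lift of a two-step table.

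Now fix $X,D,E,\Delta,z_0,z_1$, in one of $e^{O(n)}$ ways. We claim that the number of corresponding tables is at most
\begin{equation}\label{gain}
L\,n^{-(2\eps^2-o(1))\,n\,(|\Delta|+|E|)} .
\end{equation}
Summing over $\Delta\cup E\ne\emptyset$ will then prove the first assertion.

The rows of $\Delta\cup E$ are poor, so \eqref{poor} bounds the number of choices for each. They determine $\Omega$ and all entries in $X\times(S\setminus X)$. Once $X\times X$ is filled, the rows of $X$ are known, and they determine the rows of $D=XX$.

Let $L'$ be the number of unrestricted symmetric, parity-respecting fillings $X\times X\to D$. Moving $E$ into $X$ would add at least $|E||X|$ entries, each with $n^{1-o(1)}$ choices. Therefore
\begin{equation}\label{Egain}
L'\le L\,n^{-(1-o(1))n|E|}.
\end{equation}

For each $d\in\Delta$, let $w_d$ be the first element with $(d,w_d)\in\Omega$. These elements form a set $U$ of size $o(n)$. Fill the entries that meet $U$ first. Let $D^*$ be the set of elements of $D$ that lie in more than $n/\ln n$ pairs of $\Omega$. Since $|\Omega|\le4\theta n$, we have $|D^*|\le n^{0.96}$. As $w_d$ is rich, the set $Y_d=\{x\in X:w_dx\in D^*\}$ has fewer than $\eps n$ elements.

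If $x,y\in X$ and $xy=d$, then $(w_dx)y=(w_dy)x=w_dd$. So $(w_dx,y)$ and $(w_dy,x)$ both lie in $\Omega$. This leaves the value $d$ available only for pairs inside $Y_d$ and for at most $n^2/\ln n$ other pairs. Among the $(1/4-o(1))n^2$ unfilled pairs of its parity, $d$ is thus forbidden at no fewer than $(1-2\eps^2-o(1))n^2/4$. The forbidden positions are determined by what has already been filled.

If $j$ values are forbidden at a pair of parity $p$, at most $|D_p|e^{-j/|D_p|}$ choices remain. Since $n^2/(4m)=n\ln n$, the number of fillings is at most
\[
L'\,n^{-(1-2\eps^2-o(1))n|\Delta|}.
\]
Together with \eqref{poor} and \eqref{Egain}, this gives \eqref{gain}.

Finally let $\sigma\ne\mathrm{id}$ be an automorphism. It preserves $X$. If it fixes $X$ pointwise, it also fixes $D$ pointwise. Then $E\neq\emptyset$, there are at most $(3\theta)!=e^{o(n)}$ choices of $\sigma$, and \eqref{gain} suffices.

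Otherwise let $j=1$ if $\sigma$ moves at most three elements of $X$, and $j=2$ if it moves more. As $|S\setminus X|=O(n/\ln n)$, there are at most $e^{O(n)}n^{(j-1)n}$ such permutations. Choose $x_1,\dots,x_j\in X$ so that the $2j$ elements $x_l,\sigma x_l$ are distinct, and add these to $U$. The equations $(\sigma x_l)(\sigma y)=\sigma(x_ly)$ force $(1-o(1))jn$ of the entries meeting $U$. This improves \eqref{gain} by a factor $n^{-(1-o(1))jn}$. These pairs therefore number at most $Ln^{-(1-o(1))n}$.
\end{proof}

\subsection{The numbers of tables}

Call a splitting \emph{balanced} if it has at least $Le^{-n^{1.9}}$ fillings, where $n=k+2$. Unbalanced splittings contribute a fraction at most $2^ne^{-n^{1.9}}$ of $\Phi(k)$. By Lemma \ref{opt}, balanced splittings satisfy
\begin{equation}\label{sizes}
|X_p|\sim\frac k2,\qquad|D_p|\sim\frac k{4\ln k}.
\end{equation}
A random filling then misses some element of $D$ with probability at most $k^{-(1-o(1))k}$. If none is missed, the table determines the splitting. Hence there are $(1-O(k^{-k/2}))\Phi(k)$ two-step tables.

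A zero-free table has at most one pair with $z_ps=z_{p+|s|}$ for all $s$, because two such pairs satisfy $z_p=z_pz_0'=z_p'$. So Proposition \ref{exact} with $n=k+2$, together with \eqref{LPhi}, proves Theorem \ref{main}(i). With $n=k$ it gives the zero-free count, the factor $k_0k_1$ being the choice of $z_0,z_1$.

Automorphisms of a table extend to its lift. Orbit counting and Proposition \ref{exact} therefore give
\begin{equation}\label{orbits}
\#\{\text{tables up to relabelling}\}=\frac1{k_0!\,k_1!}\sum_T|\mathrm{Aut}\,T|\sim\frac{\Phi(k)}{k_0!\,k_1!}.
\end{equation}

For the rest of (iv), choose a pair (splitting, filling) uniformly. By symmetry and \eqref{sizes}, $s_1\in D$ with probability $(1+o(1))/(2\ln k)$, and then $s_1^2=0_S$. The event that $s_1\in X$ and $s_1^2=0_S$ has probability $O(\ln k/k)$. The value $s_1^2=1$ is impossible, and the $k_0$ other even values are equally likely. This proves (iv). Part (iii) follows from (i), (ii), \eqref{LPhi} and Lemma \ref{opt}, so only (ii) remains.

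\section{From tables to Lie algebras}

Fix a balanced splitting and a filling $T$. Regard the elements of $X_p$ and $D_p$ as bases of complex vector spaces $V_p$ and $W_p$, and $0_S$ as the zero vector. Put $V=V_0\oplus V_1$ and $W=W_0\oplus W_1$. Then $T$ extends to a symmetric bilinear map $V\times V\to W$.

A \emph{linear equivalence} from $T'$ to $T$ is a pair of invertible parity-preserving linear maps $F:V'\to V$ and $G:W'\to W$ with
\begin{equation}\label{equiv}
T(Fv,Fw)=G\,T'(v,w).
\end{equation}
The two splittings then have the same sizes, and we identify their underlying sets. Our aim is to show that $F$ is typically monomial, that is, a permutation combined with rescalings. Put
\[
t=\lceil k^{0.34}\rceil,\qquad r=\lceil k^{0.35}\rceil,\qquad M=|D_0|+1 .
\]

\subsection{Generic tables}

Call $T$ \emph{generic} if it has the following properties for $p=0,1$. They are invariant under relabelling.
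\begin{enumerate}
\item[(T1)] Every element of $D_0$ occurs in the block $X_p\times X_p$, and every element of $D_1$ occurs in $X_0\times X_1$. Any two rows from $X_p$ have the same nonzero entry in some column. Inside $X_p\times X_p$, each value (including $0_S$) occurs at most $\ln^2k$ times in a row, and two distinct rows agree in at most $\ln^2k$ columns.
\item[(T2)] There is no $U\subset X_p$ with $2\le|U|\le3r$, together with distinct $y_0,\dots,y_{20}\in X_p\setminus U$, such that for each $l\geq1$ at least $0.99|U|$ elements $x\in U$ have $T(x,y_l)\in T(U,y_0)$.
\item[(T3)] There is $B\subset X$ of size $4t$ with the following property. Let $C$ be the set of nonzero values on $B_0\times B_1$. For $x\in X_p\setminus B$, let $I_x=\{y\in B_{1-p}:T(x,y)\in C\}$. Then $v\mapsto(T(v,y))_{y\in I_x}$ is injective on $V_p$. The same $B$ serves for both parities.
\end{enumerate}

\begin{lemma}\label{gen}
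A uniformly random filling is generic with probability $1-o(1)$.
\end{lemma}

\begin{proof}
For (T1), a given value is absent from its block with probability $e^{-\Omega(k\ln k)}$. Two given rows of equal parity have no common nonzero entry with probability $k^{-4+o(1)}$. The remaining counts are, up to two terms, binomial with mean $O(\ln k)$. They exceed $\ln^2k$ with probability smaller than any power of $k$. A union bound applies.

For (T2), put $s=|U|$ and note that $s/M\le k^{-0.64}$. The expected number of forbidden configurations is at most
\[
2\sum_{s\ge2}k^{s+21}\big(2^sk^{-0.64\cdot0.99\,s}\big)^{20}\le2\sum_{s\ge2}k^{21-11.5s}=o(1).
\]

For (T3), let $B$ be the disjoint union of fixed sets $B'$ and $B''$, each with $t$ elements of each parity. Expose $B_0'\times B_1'$. The expected number of zeros and repetitions there is $O(t^4/|D_1|)=o(t^2)$. So with probability $1-o(1)$ at least $t^2/2$ distinct nonzero values appear.

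Fix $x\in X_p\setminus B$ and expose its row. The number of $y\in B''_{1-p}$ for which $T(x,y)$ is one of these values is binomial, with mean at least $k^{0.02}/2$. Except with probability $o(1/k)$, we can select $q=\lceil k^{0.01}\rceil$ such columns. It suffices to show that the rows of $X_p$, restricted to these columns, are linearly independent in $W_1^q$.

The row of $x$ is nonzero, and the other restricted rows are still independent and uniform. Let $Z\subset W_1^q$ be a subspace of dimension at most $k$. Let $\delta_l$ be the increase in dimension between its projections to the first $l-1$ and the first $l$ factors, so that $\sum\delta_l\le k$. Given the earlier components of a vector of $Z$, its $l$-th component lies in an affine space of dimension $\delta_l$. Such a space contains at most $\delta_l+1$ of the affinely independent points $D_1\cup\{0\}$. A random row therefore lies in $Z$ with probability at most
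\[
\prod_{l=1}^q\frac{\delta_l+1}{|D_1|+1}\le\Big(\frac{k/q+1}{|D_1|+1}\Big)^q\le2^{-q}.
\]
Expose the rows one at a time, taking for $Z$ the span of the earlier ones. The failure probability is at most $k2^{-q}=o(1/k)$, and we sum over $x$.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{rigid}
With probability $1-o(1)$, a random filling $T$ is generic and has the following property. Every linear equivalence from a generic $T'$ to $T$ is monomial, and its underlying permutation is an isomorphism of tables.
\end{proposition}

\begin{proof}
Let $T$ and $T'$ be generic and let \eqref{equiv} hold. We treat the block $F_0$ of $F$ on $V_0$. The argument for $F_1$ is the same with $X_0$ and $X_1$ exchanged. Put $a=|X_0|$. Since $\det F_0\ne0$, we may relabel $T'$ so that the diagonal entries of $F_0$ are nonzero.

\emph{Step 1: few parameters describe the equivalence, without using the block $X_0\times X_0$ of $T$.} Take $B$, $C$ and $I_x$ from (T3) for $T'$. As discrete data, record $B$, the rows of $T'$ indexed by $B$, and for each $d\in D_0$ a position in $X_1\times X_1$ at which $T'$ equals $d$. There are $\exp O(tk\ln k)$ possibilities. As continuous parameters, take the coordinates of the vectors $Fy$, $y\in B$, and their complex conjugates. These are at most $8tk$ variables.

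Equation \eqref{equiv} on $B_0\times B_1$ gives $Gd$ for $d\in C$. For $x\in X_p\setminus B$, the vector $Fx$ solves
\[
T(v,Fy)=G\,T'(x,y)\qquad(y\in I_x).
\]
By \eqref{equiv} and (T3), it is the only solution in $V_p$. Writing the system as $\mathsf Av=\mathsf b$, we get $Fx=(\mathsf A^\dagger\mathsf A)^{-1}\mathsf A^\dagger\mathsf b$. The recorded positions in $X_1\times X_1$ then give $G$ on $W_0$.

Thus, once the discrete data and the blocks $X_0\times X_1$ and $X_1\times X_1$ of $T$ are fixed, the entries of $F$, $F^{-1}$ and $G|_{W_0}$ are fixed rational functions of the parameters. By Cramer's rule their degrees are $k^{O(1)}$, and their denominators are nonzero at the actual parameter values.

\emph{Step 2: almost all rows of $F_0$ have a single nonzero entry.} Suppose that at least $3r$ rows $x$ of $F_0$ have a nonzero entry in a column $i(x)\ne x$. Three-colouring gives a set $U'$ of $r$ such rows that is disjoint from $I=i(U')$. Put $U=U'\cup I$ and $u=|U|$. Then $r\le u\le2r$ and $|I|\le u/2$. Every row of $F_0$ indexed by $U$ has a nonzero entry in a column from $I$.

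Fix $U$, $I$, and all entries of $T$ except the $u(a-u)$ entries between $U$ and $X_0\setminus U$. We count the generic completions that admit an equivalence of this kind. For $i\in I$ and $y\in X_0\setminus U$, equation \eqref{equiv} gives
\begin{equation}\label{key}
\sum_{x\in U}F_{xi}T(x,y)=\sum_{j\in X_0}(F^{-1})_{jy}\,G\,T'(i,j)-\sum_{x\in X_0\setminus U}F_{xi}T(x,y).
\end{equation}
Choose the discrete data of Step 1, and choose $T'$ on $I\times X_0$ in at most $M^{ua/2}$ ways. The coordinates of the right sides of \eqref{key} are now at most $k^3$ fixed rational functions of the parameters. Their numerators have $\exp O(tk\ln k)$ zero patterns.

Call a column $y$ clean if the values $T(x,y)$, $x\in U$, are distinct and nonzero. By (T1), at most $u^2\ln^2k=o(k)$ columns are not clean. In a clean column there is no cancellation on the left of \eqref{key}. The zero pattern therefore determines the set $T(U,y)$, which leaves at most $u!\le u^u$ possibilities for that column. The proportion of completions is at most
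\[
\frac{e^{O(tk\ln k)}\;M^{ua/2}\;2^a\,u^{ua}\,M^{o(uk)}}{M^{u(a-u)}}\le\exp\big(-(0.15-o(1))\,ua\ln k\big).
\]
Here $2^a$ accounts for the choice of the clean columns, and we used $t=o(u)$, $\ln M\sim\ln k$ and $\ln u\sim0.35\ln k$. The sum over the at most $4^k$ choices of $U,I$ is $o(1)$. We discard these tables $T$.

\emph{Step 3: $F_0$ is monomial.} For any remaining $T$ and any equivalence from a generic $T'$, the set $O$ of rows of $F_0$ with a nonzero off-diagonal entry has size below $3r$. Suppose that a column $Fi$ has support $U$ of size $s\ge2$. Then $U\subseteq O'=O\cup\{i\}$. Let $K=T(O',O')\cup\{0_S\}$, so $|K|\le9r^2+1$. For $y\in X_0\setminus O'$,
\[
T(Fi,Fy)=F_{yy}\sum_{x\in U}F_{xi}T(x,y)+(\text{a vector supported in }K).
\]
By (T1), the values $T(x,y)$, $x\in U$, fail to be distinct for at most $9r^2\ln^2k$ columns $y$. More than $s/100$ of them lie in $K$ for at most $100|K|\ln^2k$ columns. For each of the other $a-o(k)$ columns, the support of $T(Fi,Fy)$ outside $K$ is exactly $T(U,y)\setminus K$, and it has at least $0.99s$ elements.

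But $T(Fi,Fy)=G\,T'(i,y)$ takes at most $M=o(k)$ values. So $21$ of these columns give the same vector, which contradicts (T2).

Applying Steps 1--3 to both parities, we get $Fx=c_x\pi(x)$ for a permutation $\pi$ and nonzero scalars $c_x$. Now $G\,T'(x,y)=c_xc_yT(\pi x,\pi y)$. As $G$ is invertible and every element of $D$ occurs in $T'$, the map $G$ is monomial too. The two permutations carry $T'$ to $T$.
\end{proof}

\subsection{Dimensions $\nu\ge4$}

We complexify all Lie algebras. For a generic table the radical is
\[
\n=\big((V_0\oplus W_0)\otimes\h\big)\oplus\big((V_1\oplus W_1)\otimes\p\big),
\]
and $1\otimes\h$ is a Levi subalgebra. By (T1), $[\n,\n]=(W_0\otimes\h)\oplus(W_1\otimes\p)$.

\begin{lemma}\label{lie}
For $\nu\ge4$, generic tables with isomorphic Lie algebras are linearly equivalent.
\end{lemma}

\begin{proof}
Let $\varphi$ be an isomorphism. Levi subalgebras are conjugate, so we may assume that $\varphi$ restricts to an automorphism $\alpha$ of $\h$.

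The irreducible constituents of $\n/[\n,\n]$ are copies of $\p$ and of the simple ideals of $\h$. These ideals have dimension $3$ if $\nu=4$, and $\nu(\nu-1)/2$ otherwise. Neither number equals $\dim\p=\nu$. So $\varphi$ takes a copy of $\p$ to a copy of $\p$, which yields $\beta\in GL(\p)$ with $\alpha(J)=\beta J\beta^{-1}$ for $J\in\h$. The invariant bilinear form on $\p$ is unique up to scale, so we can rescale $\beta$ into $O(\nu,\mathbb C)$. This group acts on every resonant algebra by automorphisms. We may therefore assume that $\alpha=\mathrm{id}$.

Let $\h_+$ be a simple ideal of $\h$. For $\nu=4$, the two simple ideals are inequivalent $\h$-modules. By Schur's lemma, $\varphi$ acts on the $\h_+$- and $\p$-isotypic parts of $\n/[\n,\n]$ as $F_0\otimes1$ and $F_1\otimes1$. It acts on those of $[\n,\n]$ as $G_0\otimes1$ and $G_1\otimes1$. The brackets $[\h_+,\h_+]$ and $[\h_+,\p]$ are nonzero, and so is the $\h_+$-component of $[\p,\p]$. Their preservation gives \eqref{equiv} on the three blocks.
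\end{proof}

By Section 4.4 and Proposition \ref{rigid}, there are $(1-o(1))\Phi(k)$ tables with the property stated in that proposition. By Lemma \ref{lie}, at most $k_0!\,k_1!$ of them give the same complex Lie algebra. This is the lower bound in Theorem \ref{main}(ii) for $\nu\geq4$, over $\mathbb C$ and hence over $\mathbb R$. The upper bound is \eqref{orbits}.

\subsection{Dimension $\nu=3$}

In three dimensions $\p\cong\h$, and the resonant algebra is the tensor product of $\h$ with the monoid algebra in which $0_S=0$. It does not depend on the parities. When $|X_0|=|X_1|$, exchanging the parities of $X_0$ and $X_1$ gives another table $\bar T$, defined up to relabelling, with the same real Lie algebra. We show that this is typically the only new coincidence.

A fixed permutation can be an isomorphism $T\to\bar T$ only if it copies one diagonal block onto the other. So $T\cong\bar T$ has probability at most $k!\,2^{-k^2/9}$. Hence almost every $T$ has the property of Proposition \ref{rigid}, has no nontrivial automorphism, and is not isomorphic to $\bar T$ when the latter exists. Fix such a $T$.

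Let $\mathcal G$ be the algebraic group of all $F\in GL(V)$ that preserve the kernel of $T:\mathrm{Sym}^2V\to W$, taken modulo scalars. It contains the parity involution $\vartheta$. An element commuting with $\vartheta$ either preserves or exchanges $V_0$ and $V_1$. It thus gives a linear equivalence to $T$ from $T$ or from $\bar T$, which is also generic. By the choice of $T$, it is diagonal. By (T1), its diagonal entries have a constant value $c_p$ on each $X_p$, and $c_0^2=c_1^2$. The centralizer of $\vartheta$ in $\mathcal G$ is therefore $\{1,\vartheta\}$.

Let a generic $T'$ give the same complex Lie algebra as $T$. All automorphisms of $\mathfrak{sl}_2$ are inner, so the argument of Lemma \ref{lie} gives \eqref{equiv} with maps that need not preserve parity. Transport the parity involution of $T'$ to an involution $\vartheta'\in\mathcal G$. Let $\mathcal Z$ be the Zariski closure of the group generated by $\vartheta\vartheta'$. It is commutative, and conjugation by $\vartheta$ inverts its elements.

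An involution in $\mathcal Z$ would commute with $\vartheta$, and so equal $\vartheta$. Then $\vartheta'$ would commute with $\vartheta$, forcing $\vartheta'=\vartheta$ and $\mathcal Z=1$, a contradiction. So squaring is an injective endomorphism of the algebraic group $\mathcal Z$, and hence it is surjective. Write $\vartheta\vartheta'=\zeta^2$. Then $\vartheta'=\zeta^{-1}\vartheta\zeta$.

After composition with $\zeta$, the map $F$ either preserves or exchanges the parities. In both cases $G$ preserves parity, since $W_0$ is spanned by the products of elements of equal parity and $W_1$ by the mixed products. In the second case this forces $|X_0|=|X_1|$. Proposition \ref{rigid} now gives $T'\cong T$ or $T'\cong\bar T$.

Thus, apart from a fraction $o(1)$ of the classes in \eqref{orbits}, those with $|X_0|=|X_1|$ merge in pairs and the others remain distinct. This completes the proof of Theorem \ref{main}.

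\section{Other observations}

The small cases give a misleading impression of the proportions. Poincar\'e-like tables form a majority for $3\le k\le6$ in \cite{DG}, but their share tends to zero like $1/(2\ln k)$.

Actions built from an invariant bilinear form usually require that form to be nondegenerate. A two-step algebra has $\n=[\h,\n]$ and $[\n,[\n,\n]]=0$, so invariance forces $\langle[\n,\n],\n\rangle=0$. Nondegeneracy would then imply $\dim[\n,\n]\le\dim\h$. This fails for a balanced splitting in which every element of $D$ occurs. Consequently, only a fraction $O(k^{-ck})$ of all tables admit a nondegenerate invariant form.

The theorem is asymptotic and its constants are not optimized. It does not give the exact value of $\mathcal N(7)$.

\section{Summary}

The sum \eqref{Phi} counts resonant tables with a superexponentially small relative error. Divided by the number of relabellings, it also counts the non-isomorphic resonant Lie algebras asymptotically, with one explicit correction in three dimensions. A typical resonant algebra is the Lorentz algebra acting on a two-step nilpotent ideal, whose derived algebra contains about $k/(4\ln k)$ generators of each parity.

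\begin{thebibliography}{99}
\bibitem{IRS} F. Izaurieta, E. Rodr\'iguez and P. Salgado, \emph{Expanding Lie (super)algebras through abelian semigroups}, J. Math. Phys. 47 (2006) 123512.
\bibitem{D} R. Durka, \emph{Resonant algebras and gravity}, J. Phys. A 50 (2017) 145202.
\bibitem{DG} R. Durka and K. Grela, \emph{On the number of possible resonant algebras}, J. Phys. A 53 (2020) 355202, arXiv:1911.12814.
\bibitem{DGr1} R. Durka and K. M. Graczyk, \emph{Resonant superalgebras for supergravity}, Eur. Phys. J. C 82 (2022) 254.
\bibitem{DGr2} R. Durka and K. M. Graczyk, \emph{Resonant enlargements of the Poincar\'e/AdS (super)algebras from pattern-based analysis}, arXiv:2212.03950.
\bibitem{IKMN} C. Inostroza, I. Kondrashuk, N. Merino and F. Nadal, \emph{A Java library to perform S-expansions of Lie algebras}, arXiv:1703.04036.
\bibitem{Art} M. Artebani, R. Caroca, M. C. Ipinza, D. M. Pe\~nafiel and P. Salgado, \emph{Geometrical aspects of the Lie algebra S-expansion procedure}, arXiv:1602.04525.
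\bibitem{KRS} D. J. Kleitman, B. Rothschild and J. H. Spencer, \emph{The number of semigroups of order $n$}, Proc. Amer. Math. Soc. 55 (1976) 227--232.
\bibitem{DFM} I. Dolinka, D. G. FitzGerald and J. D. Mitchell, \emph{Semirigidity and the enumeration of nilpotent semigroups of index three}, arXiv:2411.00466.
\bibitem{DM} A. Distler and J. D. Mitchell, \emph{The number of nilpotent semigroups of degree 3}, Electron. J. Combin. 19(2) (2012) P51.
\bibitem{RBG} L. R\'onyai, L. Babai and M. K. Ganapathy, \emph{On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. 14 (2001) 717--735.
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015) 669--709.
\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015) 925--992.
\end{thebibliography}

\end{document}
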